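\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{eg}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator\hgt{ht}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}

\title{Shellability of Bruhat order on twisted involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The involutions of a Coxeter group, and more generally its twisted
involutions, form a graded poset under Bruhat order.  Incitti showed that
for the classical Weyl groups the poset of involutions is shellable.  We
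prove shellability for every finite Weyl group and every twist, by an
argument in which the type enters only through one inequality.  We also
prove it for $H_3$, for the affine symmetric groups, and for Coxeter groups
with no even $m(s,t)$.  For an arbitrary Coxeter group we reduce the question
to intervals running from a point reflection to a hyperplane reflection.
\end{abstract}

\tableofcontents

\section{Introduction}

In the treatment given by Rains and Vazirani \cite{RV}, a set
of involutions carries its own height function, roughly half the length, and
with this function it can be handled much as a Coxeter group is.  It has
a Bruhat order, which is compatible with restriction to subgroups, and
statements about it can often be checked after restricting to a subgroup of
small rank.  They carry this out for quasiparabolic sets, which include the
conjugacy classes of what they call perfect involutions.

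The set of \emph{all} involutions lies outside their theory, and one of the
basic questions about it has been open for some twenty years.  This set, with
the order induced from Bruhat order, was introduced by Richardson and Springer
\cite{RS} to describe closures of Borel orbits on symmetric varieties.  For
that purpose the group is a finite Weyl group, and one must allow a twist by a
diagram automorphism.  Intervals in Bruhat order itself are shellable by a
theorem of Bj\"orner and Wachs \cite{BW}.  The question is whether the same is
true for twisted involutions.

Incitti \cite{IncA,IncB,IncD} found EL-labelings for the involutions of types
$A$, $B$ and $D$, working in each case from an explicit list of the covering
relations.  He conjectured that the involutions of any Coxeter group form a
graded, Eulerian and EL-shellable poset.  Hultman \cite{Hul05,Hul07} proved
the first two assertions, with an arbitrary twist, and showed that all open
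intervals are PL spheres.  This does not imply shellability, as there are
nonshellable PL spheres in every dimension from $3$ on.  Shellings have since
been found for some related posets of type $A$, such as the fixed-point-free
involutions \cite{CCT} and the uncrossing order on matchings \cite{HK}, and
the sphericity theorem has been considerably generalized \cite{AHH}.  As far
as we know, however, shellability has remained open even for Weyl groups
outside the classical types.

We settle the question in the setting of Richardson and Springer: \emph{for
every finite Weyl group and every twist, every interval of twisted involutions
is shellable}.  In fact we prove this for every finite Coxeter group with no
factor of type $H_4$ (Theorem \ref{thm:finite}), and we obtain similar results
for two families of infinite groups (Theorems \ref{thm:affine} and
\ref{thm:odd}).  This falls short of Incitti's full conjecture in two ways.
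Our shellings do not come from EL-labelings, and for a general Coxeter group
we obtain only a reduction to a special class of intervals.

The obvious approach would be to label a chain by the letters it deletes from
a reduced expression, as in \cite{BW} and \cite[\S 6]{RV}.  This fails (see
Example \ref{eg:words}).  We instead sweep a hyperplane across the roots
leaving the bottom of an interval, in the manner of the line shellings of
Bruggesser and Mani \cite{BM} and the reflection orders of Dyer \cite{Dy93}.
The hyperplane must be compatible with the involution at which we stand, and
so cannot be chosen generically.  We therefore allow ties, and shell the tied
subintervals by induction.  It does not matter how they are shelled, so we
are free to sweep them from the top instead.  The induction can stop only at
an interval which is completely tied at both ends.  In a Weyl group the height
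function shows that such an interval is dihedral or has length at most $2$.

In Section \ref{sec:defns} we recall the height function and set up a
convenient language for shellings.  Section \ref{sec:faces} collects what we
need about ordinary Bruhat intervals, and shows that suitable faces of such
intervals end at involutions.

Section \ref{sec:sweep} contains the main construction, Theorem
\ref{thm:sweep}.  In Section \ref{sec:restrict} we restrict an interval to the
smallest reflection subgroup that supports it.  We deduce Theorem
\ref{thm:reduction}, which describes a minimal nonshellable interval in any
Coxeter group.

In Section \ref{sec:top} we show that no such interval exists in the groups
mentioned above.  Finally, Section \ref{sec:egs} gives a few examples,
including some of the intervals that remain to be understood.

We refer to \cite{BB} for basic facts about Coxeter groups.  Throughout,
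$(W,S)$ is a Coxeter system of finite rank and $V$ is its geometric
representation, with basis the simple roots $\alpha_s$ and with
$(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$.  The reflection in a root $\alpha$
is $r_\alpha$.  We let $\rho\in V^*$ be the functional with $\rho(\alpha_s)=1$
for all $s$.  Linear maps act on $V^*$ by $(wh)(v)=h(w^{-1}v)$, so that
$r_\alpha h=h$ whenever $h(\alpha)=0$.

\section{Definitions}\label{sec:defns}

Let $\theta$ be an automorphism of $(W,S)$ with $\theta^2=1$, possibly
trivial.  As in \cite[\S 4]{RV}, we work in the semidirect product
$W\rtimes\langle\theta\rangle$, which acts on $V$.  We transport length and
Bruhat order from $W$ to the coset $X=W\theta$.  For $u\in X$ and a positive
root $\alpha$, we then have $u<r_\alpha u$ iff $u^{-1}\alpha$ is positive.
Inversion is an automorphism of the poset $X$.

\begin{defn}
The poset of \emph{twisted involutions} is the subposet
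\[
\I=\I(W,\theta)=\{x\in X : x^2=1\}.
\]
For $x\in\I$, let $V^\pm(x)$ be the $\pm1$-eigenspace of $x$ on $V$, and put
$d(x)=\dim V^-(x)$.  The \emph{height} of $x$ is
\[
\hgt(x)=\tfrac12\bigl(\ell(x)+d(x)-d(\theta)\bigr).
\]
\end{defn}

We write $[x,y]$ for an interval of $\I$, and $[x,y]_X$ for the interval of
$X$ with the same ends.  The \emph{length} of $[x,y]$ is $\hgt(y)-\hgt(x)$.

For $s\in S$ and $x\in\I$, let $s*x$ be $sx$ if $s$ commutes with $x$, and
$sxs$ otherwise.  In the first case $\ell$ and $d$ both increase by $1$ or
both decrease by $1$.  In the second case $\ell$ changes by $2$ and $d$ is
unchanged.  Thus $\hgt(s*x)=\hgt(x)\pm1$, with the plus sign iff $sx>x$.  It
follows that every $x\in\I$ has a \emph{reduced expression}
\begin{equation}\label{eq:redexp}
x=s_1*s_2*\cdots*s_k*\theta,\qquad k=\hgt(x),
\end{equation}
and that $d(x)-d(\theta)$ is the number of steps of the first kind in it.

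\begin{thm}[Hultman \cite{Hul05,Hul07}]\label{thm:hultman}
The poset $\I$ is graded by $\hgt$.  If $[x,y]$ has length $k\ge2$, the order
complex of the open interval $(x,y)$ is a PL sphere of dimension $k-2$.
\end{thm}

For $x<y$ in $\I$, let $\Ch(x,y)$ be this order complex, that is, the family
of all chains in $(x,y)$, including the empty one.  We will need to shell
subfamilies which are not subcomplexes.

\begin{defn}
An ordered partition $\cF=\cF_1\sqcup\dots\sqcup\cF_k$ of a family of sets is
\emph{monotone} if $c\in\cF_i$, $c'\in\cF_j$ and $c\subseteq c'$ imply
$i\le j$.  A family $\cF\subseteq\Ch(x,y)$ is \emph{shellable} if it has a
monotone partition into sets of the form
$\{c:R_i\subseteq c\subseteq F_i\}$, where each $F_i$ is a maximal chain of
$(x,y)$.  The interval $[x,y]$ is \emph{shellable} if $\Ch(x,y)$ is.
\end{defn}

For $\cF=\Ch(x,y)$ this is the usual notion.  It says exactly that the faces
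of $F_i$ lying in no earlier $F_j$ are those which contain $R_i$.  The empty
family is shellable.

Given $x<m<y$ and families $\cF\subseteq\Ch(x,m)$, $\cG\subseteq\Ch(m,y)$,
define
\begin{align*}
\cF\cdot m\cdot\cG&=\{c\cup\{m\}\cup c' : c\in\cF,\ c'\in\cG\},\\
\cF\cdot(m)\cdot\cG&=(\cF\cdot m\cdot\cG)\cup
   \{c\cup c' : c\in\cF,\ c'\in\cG\}.
\end{align*}
If $m$ covers $x$ and $\cF=\{\emptyset\}$, we omit $\cF$ from the notation.

\begin{lem}\label{lem:glue}
\begin{itemize}
\item[(1)] A family with a monotone partition into shellable families is
shellable.
\item[(2)] If $\cF$ and $\cG$ are shellable, so are $\cF\cdot m\cdot\cG$ and
$\cF\cdot(m)\cdot\cG$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), concatenate the partitions.  For (2), let $(R_i,F_i)$ and
$(R'_j,F'_j)$ be the data for $\cF$ and $\cG$.  Take the maximal chains
$F_i\cup\{m\}\cup F'_j$ in lexicographic order of $(i,j)$.  The lower set is
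$R_i\cup\{m\}\cup R'_j$ in the first case and $R_i\cup R'_j$ in the second.
\end{proof}

\begin{lem}\label{lem:small}
An interval of $\I$ is shellable if it has length at most $4$, or if
$|S|\le2$.
\end{lem}

\begin{proof}
The first case follows from Theorem \ref{thm:hultman}, since every
triangulated sphere of dimension at most $2$ is shellable.

Suppose $|S|\le2$.  Two elements of $\I$ with the same value of $\ell$ have
the same determinant on $V$.  They therefore have the same value of $d$, since
the maps $1$ and $-1$ have different lengths.  So elements of different
heights have different lengths, and in rank at most $2$ this makes them
comparable.  The order complex is thus a join of finite sets of points, which
is shellable.
\end{proof}

\section{Faces of Bruhat intervals}\label{sec:faces}

Until Lemma \ref{lem:invol}, this section concerns the ordinary Bruhat order
on $X$.  The results up to that point are essentially known.  They are
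combinatorial forms of facts about the cones of \cite{Dy94}; compare also the
description of the faces of Bruhat interval polytopes in \cite{TW}.  We give
proofs in the form we need.

An \emph{edge} is a covering relation $u\lessdot r_\alpha u$ of $X$, and its
\emph{label} is the positive root $\alpha$.  A \emph{reflection order} is a
total order $\prec$ on the positive roots such that a root which is a positive
combination of two others lies between them.  We say that it is
\emph{adapted} to $h\in V^*$ if the roots with $h<0$ come first, then those
with $h=0$, then those with $h>0$.  An adapted order always exists.  Indeed,
choose a basis $h_1,\dots,h_n$ of $V^*$, and order the positive roots
lexicographically by the vector
$(h(\alpha),h_1(\alpha),\dots,h_n(\alpha))/\rho(\alpha)$.

\begin{thm}[Dyer {\cite[Prop.~4.3]{Dy93}}]\label{thm:dyer}
Fix a reflection order, and read labels from bottom to top.  Every interval of
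$X$ has a unique maximal chain with increasing labels, and this chain is
lexicographically first.
\end{thm}

\begin{lem}\label{lem:diamond}
The four labels in an interval of $X$ of length $2$ span a plane.  Moreover,
Theorem \ref{thm:dyer} also holds for the dual of the poset $X$.
\end{lem}

\begin{proof}
Let the two chains have labels $(\alpha,\alpha')$ and $(\beta,\beta')$ from
bottom to top.  Then $r_{\alpha'}r_\alpha=r_{\beta'}r_\beta\ne1$.  Four
reflections related in this way generate a dihedral reflection subgroup
\cite[Lemma 3.1]{Dy91}, which gives the first claim.

Extend the form to $V\oplus\R\lambda$ by $(\lambda,\alpha_s)=1$ and
$(\lambda,\lambda)=0$.  Then $W$ acts on this space by reflections, and we let
$\theta$ fix $\lambda$.  For an edge $u\lessdot r_\gamma u$, the vector
$u\lambda-r_\gamma u\lambda=\rho(u^{-1}\gamma)\gamma$ is a positive multiple
of $\gamma$.  Summing along the two chains, we find that some positive
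combination of $\alpha,\alpha'$ equals some positive combination of
$\beta,\beta'$.

Now say $\alpha\prec\alpha'$, so that $\beta'\prec\beta$.  Within a plane, a
reflection order is one of the two angular orders.  The relation just found
therefore excludes $\alpha\prec\alpha'\preceq\beta'\prec\beta$, and so
$\beta'\prec\alpha'$.  In other words, replacing a descent by the corresponding
ascent increases the upper label.  In any interval, the chain which is
lexicographically last when read from the top thus has no descent, and is the
increasing chain.  Since the reverse of a reflection order is a reflection
order, this is the dual statement.
\end{proof}

For $x\le y$ in $X$, let $A(x,y)$ be the set of labels of the edges
$x\lessdot z$ with $z\le y$.  It grows with $y$, and is empty only for $y=x$.
Given $h\in V^*$, we write $x\sim_h y$ if $x\le y$ and $h$ vanishes on the
label of every edge of $[x,y]_X$.

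It is enough for this that $h$ vanish along one maximal chain.  Indeed, any
maximal chain can be turned into the increasing chain by repeatedly replacing
descents by ascents, and by Lemma \ref{lem:diamond} this does not change the
span of its labels.  In particular, for $x\le z\le y$ we have $x\sim_h y$ iff
$x\sim_h z$ and $z\sim_h y$.

\begin{lem}\label{lem:face}
Let $x\le y$ in $X$ and $h\in V^*$.
\begin{itemize}
\item[(1)] If $x\sim_h z\le y$, then $h\ge0$ on $A(x,y)$ iff $h\ge0$ on
$A(z,y)$.
\item[(2)] Suppose $h\ge0$ on $A(x,y)$.  Then the set
$\{z : x\sim_h z\le y\}$ has a greatest element $m_h(x,y)$.  This is the only
element $z$ of the set such that $h>0$ on $A(z,y)$.
\item[(3)] If $h$ vanishes on $A(x,y)$, then $x\sim_h y$.
\end{itemize}
\end{lem}

\begin{proof}
Use a reflection order adapted to $h$.  The first label of the increasing
chain of $[z,y]_X$ is the least element of $A(z,y)$.  Hence $h$ is nonnegative
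(or positive) on $A(z,y)$ iff it is so on every label of that chain.

Suppose $x\sim_h z\le y$ and $h\ge0$ on $A(z,y)$.  Along the increasing chain
of $[z,y]_X$, the functional $h$ vanishes up to some element $m$ and is
positive from there on.  Since $x\sim_h m$, the increasing chain of $[x,m]_X$
followed by that of $[m,y]_X$ is increasing.  It is therefore the increasing
chain of $[x,y]_X$.  Thus $h\ge0$ on $A(x,y)$, and $m$ does not depend on $z$.

For the other implication in (1), we may assume that $x\lessdot z$, with label
$\alpha$.  Suppose $h\ge0$ on $A(x,y)$, and that some edge $z\lessdot z'\le y$
has a label $\alpha'$ with $h(\alpha')<0$.  Then $\alpha'\prec\alpha$, so the
other chain of $[x,z']_X$ is increasing and starts with a label
$\beta\prec\alpha$.  This gives $h(\beta)\le0$, and so $h(\beta)=0$ because
$\beta\in A(x,y)$.  But $\alpha'$ lies in the span of $\alpha$ and $\beta$, a
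contradiction.

In (2), part (1) shows that the second paragraph applies to every $z$ in the
set.  So $z\le m$, with equality iff $h>0$ on $A(z,y)$.

For (3), put $m=m_h(x,y)$.  Applying (1) to $-h$ gives $h\le0$ on $A(m,y)$,
while (2) gives $h>0$ there.  So $A(m,y)$ is empty and $m=y$.
\end{proof}

The link with involutions is the following observation.

\begin{lem}\label{lem:invol}
Let $x\le y$ in $\I$.  Suppose that $xh=\pm h$ and that $h\ge0$ on $A(x,y)$.
Then $m_h(x,y)\in\I$.
\end{lem}

\begin{proof}
Put $m=m_h(x,y)$.  Every $u\in[x,m]_X$ is obtained from $x$ by multiplying on
the left by reflections which fix $h$, so $uh=xh=\pm h$.  The inverse of an
edge $u\lessdot r_\alpha u$ of this interval is an edge with label
$u^{-1}\alpha$, and
\[
h(u^{-1}\alpha)=(uh)(\alpha)=\pm h(\alpha)=0.
\]
Thus $x\sim_h m^{-1}\le y$, and so $m^{-1}\le m$.  As the two have the same
length, they are equal.
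\end{proof}

\begin{rem}
By Lemma \ref{lem:diamond}, both lemmas remain true when Bruhat order is
reversed.  The set $A(x,y)$ is then replaced by the set $B(x,y)$ of labels of
the edges $z\lessdot y$ with $x\le z$.
\end{rem}

\section{Sweeping}\label{sec:sweep}

Let $x<y$ in $\I$.  The functional $g_x=\rho+x\rho$ is fixed by $x$.  It is
positive on $A(x,y)$, because $\alpha$ and $x^{-1}\alpha$ are both positive for
$\alpha\in A(x,y)$.  Similarly, $\rho-y\rho$ is negated by $y$ and is positive
on $B(x,y)$.

\begin{defn}
The interval $[x,y]$ is \emph{tied at the bottom} if every $h\in V^*$ with
$xh=h$ agrees on $A(x,y)$ with a multiple of $\rho+x\rho$.  It is \emph{tied at
the top} if every $h\in V^*$ with $yh=-h$ agrees on $B(x,y)$ with a multiple
of $\rho-y\rho$.
\end{defn}

\begin{thm}\label{thm:sweep}
Suppose that every interval properly contained in $[x,y]$ is shellable.  Then
$[x,y]$ is shellable, or it is tied at both ends.
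\end{thm}

\begin{proof}
Suppose that $[x,y]$ is not tied at the bottom.  Let $z\in\I$ with
$x\le z<y$, and let $h$ be any functional fixed by $z$.  For a chain
$c\in\Ch(z,y)$, let $c^\flat$ be the least element of $c\cup\{y\}$, and put
\[
\tau(c)=\min_{\alpha\in A(z,c^\flat)}\frac{h(\alpha)}{g_z(\alpha)}.
\]
Let $\Ch_-(z,h)$, $\Ch_0(z,h)$ and $\Ch_+(z,h)$ be the families of chains on
which $\tau$ is negative, zero and positive.

Enlarging $c$ can only lower $c^\flat$, and so can only increase $\tau(c)$.
Hence the level sets of $\tau$, taken in increasing order, form a monotone
partition.  The level set $\tau=t$ is $\Ch_0(z,h-tg_z)$, and $h-tg_z$ is again
fixed by $z$.  We will prove the following statement.
\begin{itemize}
\item[$(*)$] The family $\Ch_0(z,h)$ is shellable, except possibly when $z=x$
and $x\sim_h y$.
\end{itemize}
This suffices.  By assumption there is an $h$ fixed by $x$ such that no
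functional $h-tg_x$ vanishes on all of $A(x,y)$.  For this $h$, statement
$(*)$ applies to every level set in $\Ch(x,y)$, and Lemma \ref{lem:glue}(1)
shows that $[x,y]$ is shellable.

We prove $(*)$ by downward induction on $z$, and write $\sim$ for $\sim_h$.
If $z\sim y$, then we may assume $z\ne x$, and $\Ch_0(z,h)=\Ch(z,y)$ is
shellable by hypothesis.  So suppose $z\not\sim y$.

For $c\in\Ch_0(z,h)$, let $w=w(c)$ be the least element of $c\cup\{y\}$ with
$z\not\sim w$.  The elements of $c$ below $w$ are exactly those $u\in c$ with
$z\sim u$.  We distinguish two kinds of chains.
\begin{itemize}
\item The chain $c$ is \emph{falling} if $h$ takes a negative value on
$A(z,w)$.  Then $w\ne c^\flat$, since $\tau(c)=0$.  We let $m(c)$ be the
greatest element of $c$ below $w$.
\item The chain $c$ is \emph{rising} if $h\ge0$ on $A(z,w)$.  We let
$m(c)=m_h(z,w)$, which lies in $\I$ by Lemma \ref{lem:invol}.  Since $h$
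vanishes on some root of $A(z,c^\flat)\subseteq A(z,w)$, we have $m(c)>z$.
\end{itemize}
In both cases $m=m(c)$ satisfies
\begin{equation}\label{eq:break}
m\in\I,\qquad z<m<y,\qquad z\sim m.
\end{equation}
The last condition implies that $m$ fixes $h$.

Partition $\Ch_0(z,h)$ according to the kind of $c$ and the value of $m(c)$.
List the falling classes first, by increasing height of $m$.  Then list the
rising classes, by decreasing height of $m$.  Classes of the same kind and
height may be taken in any order.

This partition is monotone.  To see this, let $c\subseteq c'$, so that
$w(c')\le w(c)$.  If $c$ is rising, then $c'$ is rising too, and
$m(c')\le m(c)$ by Lemma \ref{lem:face}(2).  If both are falling, then $m(c)$
is an element of $c'$ with $z\sim m(c)$, so $m(c)\le m(c')$.  If $c$ is falling
and $c'$ is rising, there is nothing to check.

Now fix $m$ as in \eqref{eq:break}.  We claim that the corresponding falling
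and rising classes are, respectively,
\begin{equation}\label{eq:classes}
\Ch(z,m)\cdot m\cdot\Ch_-(m,h)
\qquad\text{and}\qquad
\Ch(z,m)\cdot(m)\cdot\Ch_+(m,h).
\end{equation}

A falling chain with $m(c)=m$ contains $m$, and the next element of
$c\cup\{y\}$ is $w(c)$.  By Lemma \ref{lem:face}(1), $h$ takes a negative value
on $A(m,w(c))$, so $c$ lies in the first family.  Conversely, let $c$ lie in
that family, and let $w$ follow $m$ in $c\cup\{y\}$.  Then $z\sim c^\flat$, so
$\tau(c)=0$.  By the same lemma $h$ takes a negative value on $A(z,w)$.  Hence
$w=w(c)$, and $c$ is falling with $m(c)=m$.

In a rising chain with $m(c)=m$, the elements below $w(c)$ are all $\le m$, and
$h>0$ on $A(m,w(c))$, both by Lemma \ref{lem:face}(2).  So $c$ lies in the
second family.  Conversely, let $c$ lie in that family, and let $w$ be the
least element of $c\cup\{y\}$ strictly above $m$.  Then $h>0$ on $A(m,w)$, so
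$z\not\sim w$.  Lemma \ref{lem:face} shows that $h\ge0$ on $A(z,w)$ and that
$m=m_h(z,w)$.  Either $c^\flat\le m$, or $c^\flat=w$ and $A(z,c^\flat)$
contains $A(z,m)$.  In both cases $\tau(c)=0$.  Thus $c$ is rising with
$m(c)=m$, and the claim is proved.

The family $\Ch(z,m)$ is shellable by hypothesis, because $m<y$.  The families
$\Ch_\pm(m,h)$ have monotone partitions into families $\Ch_0(m,h-tg_m)$, and
these are shellable by induction, because $m>z$.  By Lemma \ref{lem:glue}, the
classes \eqref{eq:classes} are shellable, and hence so is $\Ch_0(z,h)$.  This
proves $(*)$.

If instead $[x,y]$ is not tied at the top, we run the same argument in the
dual poset.  We then use the sets $B$ in place of $A$, functionals with
$zh=-h$, and $\rho-z\rho$ in place of $g_z$.
\end{proof}

\begin{rem}
The proof places no condition on the shellings of the intervals $[z,m]$.  They
need not be compatible with one another, or with the direction of the sweep.
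This is what allows us to change ends in the course of the induction.
\end{rem}

\section{Restriction to reflection subgroups}\label{sec:restrict}

The Bruhat order of a bounded quasiparabolic set is compatible with restriction
to a parabolic subgroup \cite[\S 5]{RV}.  We need an analogue for twisted
involutions in which the subgroup is only a reflection subgroup.

We use the following results of Dyer \cite{Dy90}, \cite[Thm.~1.4]{Dy91}.  A
subgroup $W'$ generated by a finite set $T$ of reflections has a canonical
finite set $S'$ of Coxeter generators.  The reflections of $(W',S')$ are the
reflections of $W$ lying in $W'$, and each is conjugate in $W'$ to an element of
$T$.  Each coset $W'u$ has a unique shortest element $u_0$.  The map
$w\mapsto wu_0$ is an isomorphism from the Bruhat graph of $(W',S')$ onto the
subgraph induced on the coset by the Bruhat graph of $X$.  (The Bruhat graph
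has an arrow $v\to rv$ whenever $r$ is a reflection and $\ell(rv)>\ell(v)$.)

\begin{prop}\label{prop:restrict}
Let $x<y$ in $\I$, and let $W'$ be generated by the reflections in the labels of
the edges of $[x,y]_X$.  Then $x$ normalizes $W'$.  There are an automorphism
$\theta'$ of $(W',S')$ with $\theta'^2=1$, and elements $x'<y'$ of
$\I(W',\theta')$, such that
\[
[x',y']_{W'\theta'}\cong[x,y]_X.
\]
The isomorphism commutes with inversion and preserves the reflection attached
to each edge.  In particular, $[x',y']\cong[x,y]$.
\end{prop}

\begin{proof}
The group $W'$ is also generated by the elements $ux^{-1}$ with $u\in[x,y]_X$.
This interval is closed under inversion, so
\[
x(ux^{-1})x^{-1}=(u^{-1}x^{-1})^{-1}\in W'.
\]
Hence $x$ normalizes $W'$, and the coset $W'x$ is closed under inversion.  Its
unique shortest element $x_0$ therefore satisfies $x_0^2=1$.

Put $\theta'(w)=x_0wx_0$.  Under the map $w\mapsto wx_0$, inversion on the coset
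corresponds to $w\mapsto\theta'(w)^{-1}$.  Thus $\theta'$ preserves the Bruhat
graph of $W'$.  It then preserves length, and so preserves $S'$.

The bijection $w\theta'\mapsto wx_0$ commutes with inversion and with left
multiplication by $W'$.  Let $x',y'$ be the preimages of $x,y$.  The bijection
takes arrows to arrows, so it is order-preserving.  Its inverse is
order-preserving on $[x,y]_X$, since every edge of that interval is an arrow
within the coset.  So it restricts to an isomorphism of the two intervals.
\end{proof}

We call $[x',y']$ the \emph{restriction} of $[x,y]$.  We regard $x'$ and $y'$
as acting on the geometric representation $V'$ of $(W',S')$.

\begin{thm}\label{thm:reduction}
Let $W$ and $\theta$ be arbitrary, and suppose $[x,y]$ is a nonshellable
interval of $\I(W,\theta)$ which is minimal under inclusion.  Let $[x',y']$ be
its restriction, and let $n$ be the rank of $W'$.  Then:
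\begin{itemize}
\item[(1)] $W'$ is irreducible, $n\ge3$, and the interval has length at least
$5$.
\item[(2)] On $V'$, the $+1$-eigenspace of $x'$ and the $-1$-eigenspace of $y'$
are both lines.
\item[(3)] $d(x)-d(y)=n-2$.
\item[(4)] If $U\subseteq V$ is the span of the roots of $W'$, then
$U\cap V^+(x)$ is a line.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm:sweep}, both $[x,y]$ and $[x',y']$ are tied at both ends.

The span of the labels of $[x,y]_X$ is stable under $W'$.  It contains a root
from each conjugacy class of reflections of $W'$, and so equals $U$.  By Lemma
\ref{lem:face}(3) and its dual, each of $A(x,y)$ and $B(x,y)$ spans $U$.  The
space $U$ is stable under $x$, and a functional on $U$ fixed by $x$ extends to
a functional on $V$ fixed by $x$.  Since $[x,y]$ is tied at the bottom, the
fixed functionals on $U$ are exactly the multiples of $g_x$.  This is (4).

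In the same way, $A(x',y')$ and $B(x',y')$ each span $V'$, and the two ties for
$[x',y']$ give (2).

By the definition of height,
\begin{equation}\label{eq:length}
2\bigl(\hgt(y)-\hgt(x)\bigr)=\bigl(\ell(y)-\ell(x)\bigr)-\bigl(d(x)-d(y)\bigr).
\end{equation}
The differences of height and of length are the ranks of $[x,y]$ and
$[x,y]_X$, and so are unchanged by restriction.  Hence
$d(x)-d(y)=d(x')-d(y')=(n-1)-1$, which is (3).

The two inequalities in (1) follow from Lemma \ref{lem:small}.  Suppose that
$S'$ is the disjoint union of two nonempty, commuting, $\theta'$-stable
subsets, and let $V'=V_1\oplus V_2$ be the corresponding $x'$-stable
decomposition.  Every root lies in $V_1$ or $V_2$, and $A(x',y')$ spans $V'$.
So each $V_i$ contains a root $\alpha\in A(x',y')$, and with it the nonzero
fixed vector $\alpha+x'\alpha$.  This contradicts (2).  Thus if $W'$ is
reducible, it has exactly two components, which $\theta'$ exchanges.  But then
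the fixed space of $x'$ has dimension $n/2>1$, again contradicting (2).
\end{proof}

\begin{rem}
Condition (2) says that, on the projective space of $V'$, the element $x'$ acts
as the reflection in a point and $y'$ as the reflection in a hyperplane.
Shellability for all Coxeter groups and all twists is therefore equivalent to
shellability of the intervals between two such elements.
\end{rem}

\section{The topology of Bruhat order}\label{sec:top}

In a finite group, a hyperplane reflection tends to have small height and a
point reflection large height.  There is thus very little room for an interval
of the kind just described.

\begin{lem}\label{lem:bound}
Let $W$ be finite and irreducible of rank $n\ge3$.  Let $x<y$ in
$\I(W,\theta)$, with $\dim V^+(x)=\dim V^-(y)=1$.  If $W$ is a Weyl group, then
$[x,y]$ has length at most $2$.  If $W=H_3$, it has length at most $5$, with
equality only if $\ell(x)=2$.
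\end{lem}

\begin{proof}
Both $y$ and $-x$ are orthogonal reflections of $V$ preserving the root system.
Any such reflection $z$ lies in $\I(W,\eta)$ for some diagram automorphism
$\eta$, and $d(\eta)\le d(z)=1$ by \eqref{eq:redexp}.  If $\eta=1$, the same
expression shows that $z$ is conjugate to a simple reflection.  Otherwise $z$
is conjugate to $\eta$, and $\eta$ moves exactly two nodes of the diagram.
This happens only in type $D_n$ (including $D_3=A_3$), where $z$ is then the
sign change of one coordinate.

Let $N$ be the number of positive roots.  Let $L$ be the greatest number of
positive roots lying off the mirror of any such $z$.  Since $y$ fixes the roots
in its mirror and $x$ negates the roots in the mirror of $-x$, we have
$\ell(y)\le L$ and $\ell(x)\ge N-L$.  By \eqref{eq:length},
\[
\hgt(y)-\hgt(x)\le L+1-\frac{N+n}{2}.
\]
The values are as follows.
\[
\begin{array}{c|c|c|c|c}
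W&\text{roots in a mirror}&N&L&L+1-(N+n)/2\\ \hline
A_n&A_{n-2}&n(n+1)/2&2n-1&n(5-n)/4\\
B_n&B_{n-2}A_1\text{ or }B_{n-1}&n^2&4n-5&2-(n-3)(n-4)/2\\
D_n&D_{n-2}A_1\text{ or }D_{n-1}&n(n-1)&4n-7&2-(n-4)^2/2\\
E_6&A_5&36&21&1\\
E_7&D_6&63&33&-1\\
E_8&E_7&120&57&-6\\
F_4&B_3&24&15&2\\
H_3&A_1A_1&15&13&5\\
H_4&H_3&60&45&14
\end{array}
\]
Here $A_3$ is to be read as $D_3$.  For $H_3$, equality forces
$\ell(x)=N-L=2$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $W$ be a finite Coxeter group with no factor of type $H_4$, for instance any
finite Weyl group.  Then for every $\theta$, every interval of $\I(W,\theta)$ is
shellable.
\end{thm}

\begin{proof}
Suppose not, and apply Theorem \ref{thm:reduction} to a minimal nonshellable
interval.  The group $W'$ is an irreducible reflection subgroup of rank at
least $3$, and lies in one irreducible factor of $W$.  It is therefore a Weyl
group or $H_3$.  Since the interval has length at least $5$, Lemma
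\ref{lem:bound} excludes the first case.  This proves the theorem for Weyl
groups.

Passing to the restriction, we are left with a minimal nonshellable interval
$[x,y]$ of length $5$ in $\I(H_3,1)$, with $\ell(x)=2$.  Let $s_1,s_2,s_3$ be
the generators, with $m(s_1,s_2)=5$ and $m(s_2,s_3)=3$.  Then $x=s_1s_3$, which
has height $2$.  The elements of $\I(H_3,1)$ other than $\pm1$ are the
reflections $r$ and their negatives, and $\hgt(-r)=9-\hgt(r)$.  With
$\phi=(1+\sqrt5)/2$, the nonsimple positive roots are the following, listed by
the heights of their reflections.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
2&(1,\phi,0),\ (\phi,1,0),\ (0,1,1)&5&(\phi,\phi^2,\phi),\ (\phi^2,\phi^2,1)\\
3&(\phi,\phi,0),\ (1,\phi,\phi),\ (\phi,1,1)&6&(\phi^2,\phi^2,\phi)\\
4&(\phi,\phi,\phi),\ (\phi,\phi^2,1)&7&(\phi^2,2\phi,\phi)
\end{array}
\]
So there are four involutions of height $3$ and four of height $4$.  The
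reflection in $(\phi,\phi,0)$ lies in $\langle s_1,s_2\rangle$ and is not above
$x$.  Hence $[x,y]$ has at most three atoms.

By Theorem \ref{thm:hultman}, every interval of length at least $2$ has at
least two atoms, and one of length $2$ has exactly two.  If $[x,y]$ has only
two atoms $a_1,a_2$, then every higher element is above both.  So $\Ch(x,y)$ has
a monotone partition into $(a_1)\cdot\Ch(a_1,y)$ and $a_2\cdot\Ch(a_2,y)$, and
is shellable.

Suppose there are three atoms.  There are at most eight covering relations
between heights $3$ and $4$ in $[x,y]$, so some atom $a$ is covered by exactly
two elements $b,b'$ of the interval.  Let $a_1$ be the other atom below $b$,
and let $a_2$ be the remaining atom.  Any element above $a$ other than $b$ and
$b'$ is above both of these, and hence above $a_1$.  Thus the only elements of
$(x,y]$ which can fail to be $\ge a_1$ are $a$, $a_2$ and $b'$.  Consider the
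four families
\[
(a_1)\cdot\Ch(a_1,y),\quad
a\cdot(b)\cdot\Ch(b,y),\quad
(a)\cdot b'\cdot\Ch(b',y),\quad
a_2\cdot\Ch(a_2,y),
\]
where $(a)$ is to be replaced by $a$ if $b'>a_1$.  They partition $\Ch(x,y)$.
Enlarging a chain of the second family gives a chain of the second or third,
enlarging one of the third gives one of the third or fourth, and the fourth is
closed under enlargement.  So the partition is monotone.  By minimality and
Lemma \ref{lem:glue}, $[x,y]$ is shellable, a contradiction.
\end{proof}

\begin{rem}
For $H_4$, Theorem \ref{thm:reduction} and the above show that a minimal
nonshellable interval would have the form $[-r',r]$ for reflections $r,r'$, and
length between $5$ and $14$.  We have not been able to rule these out.
\end{rem}

For some infinite groups, the conditions of Theorem \ref{thm:reduction} fail
for reasons of linear algebra.

\begin{thm}\label{thm:affine}
Let $W$ be the affine symmetric group $\tilde A_{k-1}$.  Let $\theta$ be trivial
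or, for $k$ even, the rotation of the diagram by a half turn.  Then every
interval of $\I(W,\theta)$ is shellable.
\end{thm}

\begin{proof}
Let $\delta$ be the sum of the simple roots, which is fixed by $X$.  Identify
$V/\R\delta$ with the space of vectors in $\R^k$ with coordinate sum zero.  The
roots then map to the vectors $e_i-e_j$, and $X$ acts by permutations of the
coordinates.

Suppose $[x,y]$ is a minimal nonshellable interval, and let $W'$ and $U$ be as in
Theorem \ref{thm:reduction}.  If $\delta\notin U$, then $W'$ has finitely many
roots and is a finite Weyl group, contrary to Theorem \ref{thm:finite}.

So $\delta\in U$.  By (4), the involution $x$ has no nonzero fixed vector in
$U/\R\delta$.  Since $W'$ is irreducible, $U/\R\delta$ is the space of vectors
with sum zero supported on some set $J$ of coordinates.  The element $x$
permutes $J$, and must do so transitively, so $|J|=2$.  But then $W'$ lies in an
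infinite dihedral group and has rank at most $2$, contrary to (1).
\end{proof}

\begin{thm}\label{thm:odd}
Suppose that $m(s,t)$ is odd or infinite for all $s,t\in S$.  Then every
interval of $\I(W,1)$ is shellable.
\end{thm}

\begin{proof}
Every involution is conjugate into a finite standard parabolic subgroup.  Here
such a subgroup has rank at most $1$ or is dihedral of twice odd order.  So every
element of $\I(W,1)$ other than $1$ is a reflection, and $d(x)\le d(y)$
whenever $x<y$.  This is incompatible with (1) and (3) of Theorem
\ref{thm:reduction}.
\end{proof}

\section{Examples}\label{sec:egs}

\begin{eg}\label{eg:words}
We first show why we have not used reduced expressions.  Let $W=S_3\times S_3$,
with $\theta$ exchanging the factors.  Then $\I$ is the Bruhat order of
$S_3=\langle s,t\rangle$, and the generators act by left and right
multiplication.  One reduced expression for $sts$ starts from $t$, multiplies by
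$s$ on the right, and then multiplies by $s$ on the left.  Number these letters
$3,2,1$ as in \eqref{eq:redexp}.  The two chains from $sts$ down to $s$ delete
the letters $(1,3)$ and $(2,3)$, and both sequences are increasing.  So the
deletion labeling of an arbitrary reduced expression need not be a
CL-labeling.  This also affects the shelling argument of \cite[\S 6]{RV} (see
the discussion in \cite{AHH}), which we have not used.
\end{eg}

\begin{eg}
Neither direction of sweep is enough by itself.  Let $W$ be finite and
irreducible of rank at least $2$, and let $y$ be any reflection.  Then $V^-(y)$
is a line, so $[1,y]$ is tied at the top.  For the highest root of $E_8$ this
interval has length $29$, and it can only be swept from the bottom.  Its image
$[-y,-1]$ under the order-reversing map $z\mapsto-z$ is tied at the bottom, and
can only be swept from the top.
\end{eg}

\begin{eg}
In infinite groups, intervals tied at both ends can be arbitrarily long.  Let
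$W$ be the free product of $B_n$ with a group $\langle t\rangle$ of order $2$,
and let $w_0$ be the longest element of $B_n$.  Take $x=w_0$ and $y=w_0tw_0$.
Then $x<y$, and both $V^+(x)$ and $V^-(y)$ are lines.  The interval has length
\[
(n^2+1)-\frac{n^2+n}{2}=\binom n2+1.
\]
We do not know whether these intervals are shellable for all $n$.  Together with
the intervals $[-r',r]$ in $H_4$, they are natural test cases for what remains of
Incitti's conjecture.
\end{eg}

\end{document}
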